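# Exactly stable impurity states in confining spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a confining spin chain, an impurity can be caught between the two kinks of a meson. This composite has been described as metastable, because it decays when the impurity crosses either kink. Here we prove that its lifetime can be infinite. We work in the infinite Ising chain at weak transverse field, without truncating the Hilbert space. For a mobile impurity, the different ways of crossing a kink cancel at a special hopping strength, and the lowest trapped level becomes an exact eigenstate inside the meson continuum. We compute this hopping to leading order at fixed longitudinal field, and show that the cancellation also occurs at arbitrarily weak confinement. For a static impurity, stable states appear without tuning in the gaps between meson bands.

*Introduction—* Spin chains are among the simplest systems in which confinement can be followed in real time. A longitudinal field ties the kinks of an Ising ferromagnet into mesons [1,2], which have been observed in magnets [3] and in quantum simulators [4]. It is natural to ask whether mesons can join other particles to form larger stable composites.

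Vovrosh, Zhao, Knolle and Bastianello [5] showed that a meson can capture an impurity between its kinks. They derived a semiclassical decay rate, quantized the trapped levels by treating the impurity as a hard wall, and supported both with simulations. Their composite is metastable. In the zero-momentum sector that they examined, impurity motion speeds up its decay. Later work studied four-kink composites in long-range chains [6] and in a lattice gauge theory [7]. We know of no proof that a meson-impurity composite can be stable in the full chain.

There are two obstacles. First, the lowest trapped level is degenerate with freely moving mesons, so it can only be stable as a bound state in the continuum [8]. Such states are known for two lattice particles near a static impurity [9], and there is numerical evidence for them with more bosons [10]. The closest precedent for our mechanism is the anyon-Hubbard model, where one two-body hopping amplitude vanishes at a special momentum; the three-body analogues found there are only resonances [11]. Second, those models have a fixed number of particles, whereas the Ising chain does not conserve kinks. Asymptotic expansions give very long lifetimes [12], but cannot show that a decay rate is zero.

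Here we overcome both obstacles and construct exact eigenstates in the thermodynamic limit. Complete proofs are given in the Supplementary Material (SM).

*The model and impurity set-up—* We take the model of Ref. [5],

$$H=H_{\rm Ising}+(h_x-d)\sum_j\sigma^x_jc_j^\dagger c_j-\tau\sum_j(c^\dagger_{j+1}c_j+{\rm h.c.}),$$

$$H_{\rm Ising}=-\sum_j\left(\sigma^z_j\sigma^z_{j+1}+h_z\sigma_j^z+h_x\sigma_j^x\right),\tag{1}$$

with one impurity, $h_x>0$ and string tension $\chi=2h_z>0$. The impurity changes the transverse field on its own site to $d$. For $d=\tau=0$ it is impenetrable and trapping is trivially permanent. We are interested in $d>0$.

At total momentum $P$, in the frame of the impurity, the Hamiltonian is

$$H_P=H_{\rm Ising}+(h_x-d)\sigma_0^x-\tau\left(e^{iP}S+e^{-iP}S^{-1}\right),\tag{2}$$

where $S$ translates the spins by one site. Energies are measured from the vacuum $|\Omega\rangle$ of the clean chain, constructed in the SM.

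For a finite set of sites $Y$, let $s_Y=\prod_{j\in Y}\sigma^x_j$ and $r(Y)=\max_{j\in Y}|j|$, with $r(\emptyset)=0$. We call a state *localized* if it equals $\sum_Yf_Ys_Y|\Omega\rangle$ with

$$\|f\|_\kappa=\sum_Y|f_Y|\,e^{\kappa r(Y)}<\infty\tag{3}$$

for some $\kappa>0$. The sum includes any number of kinks. A localized eigenstate is normalizable and has infinite lifetime. We call it *embedded* if its energy lies inside an interval of spectrum of $H_P$ generated by a separated meson and impurity.

*Interference and exact trapping—* For small $h_x$, the lightest meson is one flipped spin. It hops with amplitude $-w$, where

$$w=\frac{h_x^2}{\chi}-\frac{h_x^2}{4+\chi}=\frac{4h_x^2}{\chi(4+\chi)}.\tag{4}$$

When it sits on the impurity, the two can separate in two ways. The meson can hop away, with amplitude $-wd/h_x$. Or the impurity can hop in the opposite direction, with amplitude $-\tau e^{\pm iP}$. Both lead to the same relative configuration, and at $P=\pi$ they cancel for $\tau=wd/h_x$.

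Higher orders open infinitely many further escape paths. Our first result is that a small shift of $\tau$ cancels all of them.

**Theorem 1.** *Fix $0<\eta<1$ and $0<\chi<4/(1+\eta)$, and set $d=\eta h_x$. For every sufficiently small $h_x$ there is a hopping*

$$\tau_*=\frac{4h_xd}{\chi(4+\chi)}+O(h_x^3)\tag{5}$$

*at which $H_{P=\pi}$ has an embedded localized eigenstate. This state equals $\sigma_0^x|\Omega\rangle+O(h_x)$.*

The defect may be nearly transparent. If the spin at the impurity is flipped at $P=\pi$ and $\tau=\tau_*$, the return probability stays at $1-O(h_x^2)$ for all times.

*The two-kink subspace and weak confinement—* We next let both fields be small at a fixed ratio, and set

$$z=2h_x/\chi,\qquad \delta=d/\chi,\qquad t=\tau/\chi .$$

Large $z$ means weak confinement, with mesons spread over many sites. On single domains $Y=[a,b]$, the leading Hamiltonian is $4+\chi\mathcal K$, with

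$$\begin{aligned}(\mathcal Kf)(a,b)={}&(b-a+1)f(a,b)-g_{a-1}f(a-1,b)-g_af(a+1,b)\\&-g_bf(a,b-1)-g_{b+1}f(a,b+1)\\&-t\left[e^{iP}f(a-1,b-1)+e^{-iP}f(a+1,b+1)\right].\end{aligned}\tag{6}$$

Here $g_0=\delta$, $g_j=g=z/2$ for $j\ne0$, and $f=0$ for $a>b$.

Let $\nu_1(z)<\nu_2(z)<\dots$ be the zeros of the Bessel function $J_{-\nu}(z)$ as a function of $\nu$. The meson bands are $\nu_n(2z|\cos\frac k2|)$ [2], and they fill the set

$$\Sigma=\bigcup_{n\ge1}[\nu_n(2z),n].$$

For $\delta=t=0$, the trapped levels are $\nu_{n_1}(z)+\nu_{n_2}(z)-1$ [5]. The lowest one is

$$\epsilon_0=2\nu_1(z)-1,\qquad \Phi(a,b)=\phi(1-a)\phi(1+b)\quad(a\le0\le b),\tag{7}$$

with $\phi(j)=J_{j-\nu_1}(z)/J_{1-\nu_1}(z)$. The key fact, proved in the SM for every $z>0$, is

$$\nu_1(2z)<\epsilon_0<\min\{1,\nu_2(2z)\}.\tag{8}$$

The lowest level therefore always lies in the continuum, but it can decay into only one meson species. By reflection symmetry, a single real amplitude has to be cancelled.

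**Theorem 2.** *Fix any $z>0$, apart from at most finitely many exceptions in each bounded interval. There is a real number $\rho(z)\neq0$ with the following property. For all sufficiently small $\delta\geq 0$ and $\chi>0$, there are $P\in\{0,\pi\}$ and $\tau\geq 0$, with*

$$\tau e^{iP}=-\rho(z)\,d+\chi\,O(\delta^2+\chi),\tag{9}$$

*for which the full Hamiltonian $H_P$ has an embedded localized eigenstate. Its amplitudes are $\Phi+O(\delta+\chi)$ and its energy is $4+\chi[\epsilon_0+O(\delta+\chi)]$. At strong confinement, $\rho=z/2+O(z^2)$.*

For $\chi\ll\delta\ll1$, both $d$ and $\tau$ are nonzero. To interpret Eq. (9), one can apply the golden rule to Eq. (6). At lowest order it gives a width

$$\Gamma\propto\left|\rho\,d+\tau e^{iP}\right|^2 .$$

For $\rho>0$, mobility shortens the lifetime at $P=0$, as seen in Ref. [5], but small mobility lengthens it at $P=\pi$. Theorem 2 does not rely on this approximation.

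*The static impurity case—* Other trapped levels need no tuning when they fall between meson bands.

**Theorem 3.** *Fix $z>0$ and $\delta$, and let $\epsilon_*\notin\Sigma$ be an eigenvalue of $\mathcal K$ at $t=0$. For all sufficiently small $\chi$ and $|t|$, including $t=0$, and for every $P$, the full Hamiltonian $H_P$ has a localized eigenstate of energy $4+\chi[\epsilon_*+o(1)]$. Moreover:*

*(i) For small $\delta$, every hard-wall level outside $\Sigma$ gives such an eigenvalue. Any given level other than the lowest is outside $\Sigma$ when $z$ is small enough.*

*(ii) For every $z>0$ and every $0\le d<h_x$, there are infinitely many such eigenvalues.*

Thus, as the fields are scaled down together, a static defect binds arbitrarily many exactly stable mesons. The states in (ii) rely on the known Wannier-Stark localization of well-separated kinks [2,12]. The theorem shows that the production of further kinks does not give them a width.

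*Conclusions and outlook—* The meson-impurity composites of Ref. [5] can be exact eigenstates of the many-body chain. Interference protects the lowest one, and band gaps protect others.

The results have limits. We have not estimated how small $h_x$ must be, so we do not claim to reach the value $h_x=0.3$ simulated in Ref. [5]. The embedded states are obtained at one total momentum and a tuned hopping. We also do not know whether the exceptional values of $z$ in Theorem 2 actually occur. It would be interesting to find out whether interference can stabilize an embedded level for a static weak link, or the four-kink composites of Ref. [6].

---

# Supplementary Material

**Section I** constructs the vacuum and reduces the eigenvalue problem exactly to a few-body one.

**Section II** constructs the eigenstates of Theorems 1 and 2.

**Section III** proves that they are embedded.

**Section IV** proves Theorem 3.

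## I. The vacuum and the exact reduction

We use the Kirkwood-Thomas ansatz [13], solved by contraction as in Ref. [14]. Its link with Gibbs measures and stochastic generators follows Ref. [15]. We give the details because we need estimates uniform in $\chi$.

**The ground-state equation —** Let $\alpha$ run over bonds, with $Z_\alpha=\sigma_j^z\sigma^z_{j+1}$ and $J_\alpha=1$, and over sites, with $Z_\alpha=\sigma^z_j$ and $J_\alpha=\chi/2$. Write $\alpha\sim Y$ if $Z_\alpha$ anticommutes with $s_Y$. The classical energy of $Y$ is

$$E_{\rm cl}(Y)=2\sum_{\alpha\sim Y}J_\alpha=2|\partial Y|+\chi|Y|,$$

where $|\partial Y|$ counts kinks.

For a translation-invariant formal sum $G=\sum_{X\ne\emptyset}G_Xs_X$, put $G_\alpha=\sum_{X\sim\alpha}G_Xs_X$. The ansatz $e^G|\!\uparrow\uparrow\cdots\rangle$ leads to

$$\sum_\alpha J_\alpha e^{-2G_\alpha}={\rm const}-h_x\sum_js_j,\tag{S1}$$

understood coefficient by coefficient. Equivalently, for $X\neq\emptyset$,

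$$E_{\rm cl}(X)G_X=h_x1_{|X|=1}+\sum_\alpha J_\alpha\left[e^{-2G_\alpha}-1+2G_\alpha\right]_X .\tag{S2}$$

Let $\Lambda(X)=\max X-\min X+1$, and define

$$\|G\|=\sum_{X:\,\min X=0}E_{\rm cl}(X)\,\Lambda(X)\,e^{\Lambda(X)}|G_X| .$$

Put $a_\alpha=\sum_{X\sim\alpha}e^{\Lambda(X)}|G_X|$, and let $a'_\alpha$ be the same sum with an extra factor $\Lambda(X)$. Counting translates, and using $E_{\rm cl}\ge2|\partial X|\ge4$ and $|X|\le\Lambda(X)$, gives

$$2a_\alpha\le\|G\|,\qquad \sum\nolimits'2J_\alpha a'_\alpha=\|G\| .$$

The primed sum contains one bond and one site.

If $X_1,\dots,X_n\sim\alpha$, their hulls form one interval. Their symmetric difference thus has $\Lambda\le\sum_i\Lambda(X_i)$. After dividing Eq. (S2) by $E_{\rm cl}(X)$, its nonlinear term has norm at most

$$\sum\nolimits'J_\alpha\sum_{n\ge2}\frac{2^n}{n!}\,n\,a'_\alpha a_\alpha^{n-1}\le\|G\|\left(e^{\|G\|}-1\right).$$

This term is a power series starting at second order, so it is a contraction on a small ball independent of $\chi$. The source term has norm $O(h_x)$. Hence Eq. (S2) has a unique small solution for small $h_x$. It is real and reflection invariant, and iteration gives

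$$G=\gamma\sum_js_j+\gamma_2\sum_js_js_{j+1}+O(h_x^3),\qquad\gamma=\frac{h_x}{4+\chi},\quad\gamma_2=\frac{4\gamma^2}{4+2\chi}.\tag{S3}$$

**The Hilbert space —** Regard the $s_j=\pm1$ as classical variables. Let $\mu$ be a translation-invariant Gibbs measure with formal weight $e^{2G}$. It exists and has full support because the interaction is absolutely summable.

Let $\theta_\alpha$ reverse the variables on $\alpha$. On $L^2(\mu)$, represent $\sigma^x_j$ by multiplication by $s_j$, and $Z_\alpha$ by $e^{-2G_\alpha}\theta_\alpha$. The Gibbs property makes this a unitary representation of the Pauli operators. The constant function $1$ is cyclic, and $S$ is unitary. Define

$$L=\sum_\alpha J_\alpha e^{-2G_\alpha}(1-\theta_\alpha),\qquad Ls_Y=2\sum_{\alpha\sim Y}J_\alpha e^{-2G_\alpha}s_Y.\tag{S4}$$

Then $L1=0$, and

$$\langle f,Lf\rangle=\tfrac12\sum_\alpha J_\alpha\int e^{-2G_\alpha}|f-\theta_\alpha f|^2d\mu\ge0 .$$

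By Eq. (S1), $[L,A]=[H_{\rm Ising},A]$ for every local operator $A$. It follows that $\langle1,A^\dagger[H_{\rm Ising},A]1\rangle\ge0$, which is the definition of an infinite-volume ground state. We take $|\Omega\rangle=1$. Its self-adjoint excitation Hamiltonian agrees with $L$ on polynomials in the $s_j$.

Let $\ell^1_\kappa$ be the space with norm (3), for $0\le\kappa\le1$, and let $L_0s_Y=E_{\rm cl}(Y)s_Y$. If $\alpha\sim Y$, multiplying $s_Y$ by $s_X$ with $X\sim\alpha$ reaches at most $\Lambda(X)$ sites beyond $Y$. The bound on $a_\alpha$ therefore gives

$$\|(L-L_0)f\|_\kappa\le Ch_x\|L_0f\|_\kappa.\tag{S5}$$

The norm $\|\cdot\|_\kappa$ dominates the supremum norm. By truncation and closedness, every $f$ with $f,L_0f\in\ell^1_\kappa$ is in the domain of the Hamiltonian. A nonzero $f\in\ell^1_\kappa$ is a nonzero continuous function, hence a nonzero vector in $L^2(\mu)$. **An eigenvector in $\ell^1_\kappa$ is therefore a true eigenstate of the infinite chain.**

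**Eliminating the other sectors —** Put $U=H_P-L_0$ and $v=h_x-d$. Since $s_0$ and $S^{\pm1}$ are bounded on $\ell^1_\kappa$,

$$\|Uf\|_\kappa\le C(h_x+|d|+|\tau|)\,\|(1+L_0)f\|_\kappa.\tag{S6}$$

Apart from impurity hopping, the first-order part of $U$ is

$$U_1s_Y=-\sum_j\left[4\gamma\,n_j(Y)+2\chi\gamma\,1_{j\in Y}\right]s_js_Y+v\,s_0s_Y,\tag{S7}$$

where $n_j(Y)$ counts the kinks adjacent to site $j$. The remainder is $O(h_x^2)$ relative to $L_0$.

Let $\Pi$ project onto a family of sets $Y$, and let $Q=1-\Pi$. Suppose $|E_{\rm cl}(Y)-E|\ge c\,[1+E_{\rm cl}(Y)]$ outside this family. For small couplings, Eq. (S6) makes $Q(H_P-E)Q$ invertible by a Neumann series. The equation $H_Pf=Ef$ is then equivalent to $F\,\Pi f=0$, with

$$F=\Pi(H_P-E)\Pi-\Pi UQ\,[Q(H_P-E)Q]^{-1}QU\Pi.\tag{S8}$$

The part $Qf$ is of first order in the couplings. The operator $F$ is analytic in $E$, $d$ and $\tau$. For $P\in\{0,\pi\}$ and real parameters, it is real and commutes with reflection.

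For Theorems 2 and 3, let $\Pi$ select the intervals and put $E=4+\chi\epsilon$. All other sets have $E_{\rm cl}=0$ or $E_{\rm cl}\ge8$, so $c$ is independent of $\chi$. Write $N=b-a+1$ and $\mathcal D_\kappa=\{f:Nf\in\ell^1_\kappa\}$. On intervals, $1+L_0\le6N$ for $\chi\le1$. Equations (S6)–(S8) give

$$\chi^{-1}F=\mathcal K-\epsilon+O(\chi)\quad\text{as maps }\mathcal D_\kappa\to\ell^1_\kappa .\tag{S9}$$

The error is uniform for bounded $z$ and bounded complex $\epsilon,\delta,t$. By Cauchy's estimates, its derivatives in $\epsilon,\delta,t$ are also $O(\chi)$.

## II. Bound states in the continuum

In an exponentially weighted space, an open channel imposes one extra condition on an eigenvector. We meet it by treating $\tau$ as an unknown. This is the codimension count of Ref. [16], carried out here in the many-body space.

**A half-line lemma —** Let $B$ be a real tridiagonal matrix on $x\ge1$ with constant hopping $b_0\ne0$. Let its diagonal equal $a_0$ for $x\ge2$, with $|a_0|<2|b_0|$. Let $e_1$ be the unit vector at $x=1$. Then, for $\kappa>0$,

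$$(u,s)\mapsto Bu-s\,e_1\quad\text{is an isomorphism }\ell^1_\kappa\oplus\mathbb C\to\ell^1_\kappa.\tag{S10}$$

To see this, write $a_0=-2b_0\cos q$ with $0<q<\pi$. For a right-hand side $y$, the equations at $x\ge2$ have the unique decaying solution

$$u(x)=\sum_{x'>x}\frac{\sin q(x'-x)}{b_0\sin q}\,y(x').$$

This map is bounded on $\ell^1_\kappa$. The equation at $x=1$ then fixes $s$.

**The eigenstate of Theorem 1 —** Let $\Pi$ select single flips, and take $P=\pi$ and $\kappa=1$. Write $E=4+\chi+\lambda$, with $\lambda$ and $\tau$ of order $h_x^2$. Then $F=M-\lambda+O(h_x^3)$ in operator norm, where $M$ is computed as follows.

From Eqs. (S3) and (S4), the direct second-order term is

$$s_x\mapsto(16+2\chi)\gamma^2s_x+\left[8\gamma^2-(4+2\chi)\gamma_2\right](s_{x-1}+s_{x+1}),$$

and the bracket equals $4\gamma^2$. The remaining terms use $U_1$ twice. Its amplitudes are:

- $-4\gamma$ for flipping a neighbour of a flipped spin;
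- $-(4+2\chi)\gamma$ for removing one spin of an adjacent pair;
- $-2h_x$ for removing an isolated spin;
- an additional $v$ for any flip at the origin.

The intermediate states are the vacuum, adjacent pairs, and separated pairs $\{0,x\}$. Their energy denominators are $-(4+\chi)$, $\chi$ and $4+\chi$.

For $v=0$, this gives the hopping $4\gamma^2-4\gamma^2(4+2\chi)/\chi=-w$ and a constant diagonal, which we call $m_0$. The terms containing $v$ add the following, with $\Delta=(h_x^2-d^2)/(4+\chi)$.

| Process | Correction |
|---|---|
| $0\to\pm1$ | $4\gamma v/\chi$ |
| $\pm1\to0$ | $\gamma v(4+2\chi)/\chi-2\gamma v=4\gamma v/\chi$ |
| $x\to0$, $\lvert x\rvert\ge2$ | $2\gamma v-2\gamma v=0$ |
| $x\to x$, $\lvert x\rvert\ge2$ | $v(2h_x-v)/(4+\chi)=\Delta$ |
| $0\to0$ | $-\Delta$ |

The only other correction is to the diagonal at $\pm1$, and we do not need it. Since $4\gamma v/\chi=(1-\eta)w$, the matrix $M$ is tridiagonal with hopping $\tau-\eta w$ on the two bonds touching the origin, and $\tau-w$ elsewhere.

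Seek an even solution $\Pi f=s_0+u$ with $u(0)=0$. Without the error term, a solution is

$$u=0,\qquad\tau=\eta w,\qquad\lambda=m_0-\Delta.$$

The derivative there with respect to $(u,\lambda,\tau)$ is $-\dot\lambda$ at the origin and $B\dot u+\dot\tau e_1$ on $x\ge1$. Here $b_0=-(1-\eta)w$ and $a_0=2\Delta$. The hypothesis of (S10) reads

$$\Delta<(1-\eta)w\iff\chi(1+\eta)<4,\tag{S11}$$

so the derivative is invertible.

Divide $F$, $\lambda$ and $\tau$ by $h_x^2$. The error becomes $O(h_x)$, together with its derivatives. The implicit function theorem gives a real solution of the exact equation, with $u=O(h_x)$, $\lambda=m_0-\Delta+O(h_x^3)$ and $\tau$ as in Eq. (5).

**One open channel —** Let $j_{\beta,n}$ be the $n$th positive zero of $J_\beta$. For $\beta>-1$, all zeros of $J_\beta$ are real and $j_{\beta,n}$ increases with $\beta$ [17]. Put $\beta=-\nu_1(z)>-1$, so that $z=j_{\beta,1}$ and $-\epsilon_0=2\beta+1$. Then $\epsilon_0<1$, and the rest of Eq. (8) is the statement

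$$j_{2\beta+1,1}<2j_{\beta,1}<j_{2\beta+1,2}.\tag{S12}$$

For the first inequality, use Neumann's formula [17],

$$J_\beta(z)J_{\beta+1}(z)=\frac2\pi\int_0^{\pi/2}J_{2\beta+1}(2z\cos\vartheta)\cos\vartheta\,d\vartheta .$$

The left side vanishes, so $J_{2\beta+1}$ changes sign in $(0,2z)$.

For the second, Ref. [18] proves, for $\nu>0$,

$$0<j_{\nu,n}-\nu-A_n(\nu/2)^{1/3}<\tfrac3{20}A_n^2(2/\nu)^{1/3},$$

where $-A_n$ are the Airy zeros, $A_1=2.338\ldots$ and $A_2=4.087\ldots$ Therefore

$$j_{2\beta+1,2}-2j_{\beta,1}>1+0.36\,\beta^{1/3}-2.07\,\beta^{-1/3},$$

which is positive for $\beta\ge3$.

For $(n-1)/2\le\beta\le n/2$, monotonicity reduces the claim to $2j_{n/2,1}<j_{n,2}$. The tabulated zeros [17] cover $-\frac12\le\beta\le3$:

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $2j_{n/2,1}$ | 4.81 | 6.28 | 7.66 | 8.99 | 10.27 | 11.53 | 12.76 |
| $j_{n,2}$ | 5.52 | 7.02 | 8.42 | 9.76 | 11.06 | 12.34 | 13.59 |

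Finally, for $-1<\beta\le-\frac12$ we have $2j_{\beta,1}\le\pi$, while $j_{2\beta+1,2}>\lim_{\nu\downarrow-1}j_{\nu,2}=j_{1,1}>\pi$. This proves Eq. (S12).

**The outgoing sector —** At $\delta=t=0$, the operator $\mathcal K$ splits into three blocks. These are $\mathcal K_{\rm c}$ on $a\le0\le b$, the block $\mathcal K_+$ on $a\ge1$, and the mirror image of $\mathcal K_+$.

In the coordinates $(a,n)$, with $n=b-a+1$, the operator $\mathcal K_+$ is block Toeplitz in $a$. Its symbol is

$$[\hat{\mathcal K}(k)\psi](n)=n\psi(n)-g(1+e^{-ik})\psi(n+1)-g(1+e^{ik})\psi(n-1),\tag{S13}$$

with $\psi(0)=0$. The operator $(\hat{\mathcal K}-\epsilon_0)N^{-1}$ is the identity plus a compact operator, so it is invertible unless it has a kernel.

For complex $k$ with $e^{ik}\neq-1$, the only decaying solution of the recurrence is $e^{ikn/2}J_{n-\epsilon_0}(2z\cos\frac k2)$. The others grow factorially. Since $-\epsilon_0>-1$, a kernel requires

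$$2z\cos\tfrac k2=\pm j_{-\epsilon_0,m}\quad\text{for some }m.$$

By Eq. (S12), $m=1$ gives real $k$, while $m\ge2$ gives $\cosh(|{\rm Im}\,k|/2)\ge j_{-\epsilon_0,2}/(2z)>1$. This ratio is continuous in $z$ and diverges as $z\to0$. On any interval $0<z\le z_{\max}$, we can thus choose one $\kappa\in(0,1]$ for which the symbol is invertible whenever $|{\rm Im}\,k|=\kappa$.

The inverse symbol is analytic near these lines. Its Toeplitz operator inverts $(\mathcal K_+-\epsilon_0)N^{-1}$ on $\ell^1_\kappa$, up to boundary terms. Each boundary term factors through a single off-diagonal block, which is compact because it contains $N^{-1}$. Hence $\mathcal K_+-\epsilon_0:\mathcal D_\kappa\to\ell^1_\kappa$ is Fredholm.

Now take $P=0$ and let $t$ have either sign, since negative $t$ represents $P=\pi$. Acting on $\Phi$, the couplings produce $-\delta V_d-tV_\tau$ in the sector $a\ge1$. Both vectors are supported on $a=1$, with

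$$V_d(1,b)=\phi(b+1),\qquad V_\tau(1,b)=\phi(b).$$

Consider the map

$$\mathcal J_z(u,s)=(\mathcal K_+-\epsilon_0)u-sV_\tau,\qquad\mathcal D_\kappa\oplus\mathbb C\to\ell^1_\kappa.\tag{S14}$$

It is Fredholm. It is also analytic in $z$, because $\nu_1$ is a simple eigenvalue of the half-line Wannier-Stark operator.

For small $g$, we have $\epsilon_0=1-2g^2+O(g^4)$ and $\phi=e_1+ge_2+O(g^2)$. Eliminate the components $n\ge2$ as in Eq. (S8). On $n=1$, the equation $\mathcal J_z(u,s)=V_d$ becomes

$$g^2[B+O(g)]u-s[e_1+O(g)]=ge_1+O(g^2),$$

where $B$ has $b_0=-1$ and $a_0=0$. By (S10), $\mathcal J_z$ is invertible for all small $z$, and $s=-g+O(g^2)$.

The analytic Fredholm theorem now shows that $\mathcal J_z$ is invertible at all but finitely many points of $(0,z_{\max}]$. Define $\rho(z)$ by

$$\mathcal J_z^{-1}V_d=(u,-\rho).\tag{S15}$$

This function is real and meromorphic, with $\rho=g+O(g^2)$. It therefore has only finitely many zeros in $(0,z_{\max}]$. We exclude these too.

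**The eigenstate of Theorem 2 —** Seek an even zero mode $\Phi+u$ of Eq. (S9), with $u(0,0)=0$. At $\delta=\chi=0$, a solution is $(u,\epsilon,t)=(0,\epsilon_0,0)$. The derivative in $(u,\epsilon,t)$ is block triangular.

On $a\ge1$, it is $\mathcal J_z(\dot u_+,\dot t)$, which is invertible. On the central sector, its diagonal block is

$$(\dot u_{\rm c},\dot\epsilon)\mapsto(\mathcal K_{\rm c}-\epsilon_0)\dot u_{\rm c}-\dot\epsilon\,\Phi .$$

There $N^{-1}$ is compact, so $\mathcal K_{\rm c}-\epsilon_0$ has index zero. Its kernel is spanned by $\Phi$, and $\Phi(0,0)=1$. Its range is orthogonal to $\Phi$, so it does not contain $\Phi$. This block is therefore invertible as well.

The implicit function theorem gives a real solution of the exact equation for all small $\delta$ and $\chi$, at distance $O(\delta+\chi)$. At first order in $\delta$, the outgoing equation is $\mathcal J_z(u_+,t)=\delta V_d$. Thus $t=-\rho\delta+O(\delta^2+\chi)$, which is Eq. (9).

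## III. The meson-impurity continuum

It remains to show that these energies lie inside the continuum of the full Hamiltonian.

**The two constituents —** The eigenvalue $0$ of $L_0$ is simple and isolated. By Eq. (S6), it continues to an eigenvalue $\omega(P)$ of $H_P$, with an eigenvector $p_P$ close to $1$ in $\ell^1_0$. This is the dressed impurity.

For the meson, let $L$ act modulo constants on Bloch sums $\sum_xe^{-ikx}S^x\psi$. Here $\psi$ is supported on sets with $\min Y=0$ and is summable with weight $e^{\max Y/4}$. This defines an operator $L(k)$.

The proof of Eq. (S5) applies to every weight $\exp(\kappa_+\max Y-\kappa_-\min Y)$ with $0\le\kappa_\pm\le\frac12$. Hence $L(k)$ is analytic and obeys the same bound for $|{\rm Im}\,k|<\frac18$.

The eliminations above reduce $L(k)$ to the clean hopping model, or to Eq. (S13). In both cases the lowest eigenvalue is simple. It continues to an exact eigenvalue $E_{\rm m}(k)$ with eigenvector $\psi_k$, both locally analytic in $k$. In the regime of Theorem 1,

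$$E_{\rm m}(k)=4+\chi+m_0-2w\cos k+O(h_x^3),\qquad\omega(P)=\Delta-2\tau\cos P+O(h_x^3).\tag{S16}$$

In the regime of Theorem 2,

$$E_{\rm m}(k)=4+\chi\,\nu_1\!\left(2z|\cos\tfrac k2|\right)+O(\chi^2),\qquad\omega(P)=-2\tau\cos P+O(\chi^2).\tag{S17}$$

**Separated wavepackets —** We claim that

$$E_{\rm m}(k_0)+\omega(P+k_0)\in{\rm spec}\,H_P\quad\text{for every }k_0.\tag{S18}$$

Fix $\varepsilon>0$. Choose a smooth $\xi\ne0$ supported where $|E_{\rm m}(k)-E_{\rm m}(k_0)|\le\varepsilon$ and $|k-k_0|\le\varepsilon$. Set

$$u=\sum_xS^x\!\int dk\,\xi(k)e^{-ikx}\psi_k-{\rm const},$$

with the constant chosen so that $u\perp1$. Then $u\neq0$, and both $u$ and $L_0u$ are in $\ell^1_0$.

Let $T=L-E_{\rm m}(k_0)$ or $T=S^{\pm1}-e^{\pm ik_0}$. Two integrations by parts bound the $\ell^1_0$ norm of $T^nu$, modulo constants, by $C(1+n^2)\varepsilon^n$. Since $T^nu\perp1$, the same bound holds in $L^2(\mu)$. The spectral theorem for the normal operator $T$ then shows that $E_{\rm m}(k_0)$ is real and that

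$$\|Tu\|\le\varepsilon\|u\|\quad\text{in }L^2(\mu).$$

Now take the product $\Psi_x=p\,u_x$, with $p=p_{P+k_0}$ and $u_x=S^xu$. Since $|p|\ge\frac12$ pointwise, $\|\Psi_x\|\ge\frac12\|u\|$. With $\nabla_\alpha=1-\theta_\alpha$,

$$L(pu_x)=u_xLp+pLu_x-\sum_\alpha J_\alpha e^{-2G_\alpha}(\nabla_\alpha p)(\nabla_\alpha u_x).$$

The last sum tends uniformly to zero as $x\to\infty$. Indeed, $\sum_\alpha J_\alpha\|\nabla_\alpha p\|_\infty$ is finite, while each $\|\nabla_\alpha u_x\|_\infty$ is bounded and tends to zero. Using also $S(pu_x)=(Sp)(Su_x)$, we obtain

$$\limsup_{x\to\infty}\left\|\left[H_P-E_{\rm m}(k_0)-\omega(P+k_0)\right]\Psi_x\right\|\le C\varepsilon\|u\|,$$

with $C$ independent of $\varepsilon$. This proves Eq. (S18).

The energy in Eq. (S18) is continuous in $k_0$, so it covers the interval between its values at $0$ and $\pi$. For Theorem 1, those values are

$$4+\chi+m_0+\Delta\mp2(1-\eta)w+O(h_x^3).$$

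By Eq. (S11), they lie strictly on either side of the eigenvalue. For Theorem 2, the same follows from Eqs. (8) and (S17), since $t$ is small. Both theorems are proved. ∎

## IV. Bound states in the gaps

**Persistence in the full chain —** Take $t=0$. Without the defect, $\mathcal K$ is translation invariant, with symbol (S13) and spectrum $\Sigma$.

On a closed complex disc disjoint from $\Sigma$, the inverse symbol is analytic near real $k$. The clean $\mathcal K-\epsilon$ is therefore invertible from $\mathcal D_0$ to $\ell^1_0$. Conjugation by $e^{\kappa r}$ changes it by $O(\kappa)$, so it remains invertible for small $\kappa>0$.

The defect acts only when a kink is next to the origin. On those configurations $N^{-1}$ is compact. Hence, with the defect, $\mathcal K-\epsilon$ is Fredholm of index zero on $\ell^1_\kappa$, and its $\ell^2$ spectrum outside $\Sigma$ is discrete.

Choose an arbitrarily small disc centred at $\epsilon_*$ that contains no other eigenvalue. On its boundary, $\mathcal K-\epsilon$ is injective and hence invertible. At its centre it is not surjective, because the $\ell^2$ eigenvector annihilates its range.

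For small $\chi$ and $t$, the exact operator (S9) has index zero on the disc and a uniformly bounded inverse on the boundary. Suppose it were invertible throughout the disc. The maximum principle would bound its inverse at the centre. The nearby operator $\mathcal K-\epsilon_*$ would then be invertible, a contradiction.

So the operator (S9) has a kernel somewhere in the disc. This gives a localized eigenstate of $H_P$, whose energy is real by self-adjointness. All bounds are uniform in $P$.

**The hard-wall levels —** A level outside $\Sigma$ is an isolated eigenvalue at $\delta=0$, so it persists for small $\delta$. The power series of $J_{-\nu}$ gives

$$n-\nu_n(z)\sim\frac{(z/2)^{2n}}{n!\,(n-1)!}\qquad(z\to0).$$

The level $(n_1,n_2)$ thus lies below the integer $n=n_1+n_2-1$ by an amount of order $z^{2\min(n_1,n_2)}$. Band $n$ has width of order $z^{2n}$. Unless $n_1=n_2=1$, we have $\min(n_1,n_2)<n$. For small $z$, the level then lies between bands $n-1$ and $n$. This proves (i).

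**Arbitrary defect strength —** Consider the left kink alone, with coordinate $j=1-a$, potential $j$, and hopping $-\delta$ between $j=0$ and $1$. Its decaying solutions at energy $\nu$ are proportional to $J_{j-\nu}(z)$ for $j\ge1$, and to $(-1)^jJ_{\nu-j}(z)$ for $j\le0$. They match when

$$D(\nu)=g^2J_{-\nu}(z)J_{\nu-1}(z)+\delta^2J_\nu(z)J_{1-\nu}(z)=0.\tag{S19}$$

At an integer $n$,

$$D(n)=(-1)^n(g^2-\delta^2)J_n(z)J_{n-1}(z).$$

For $\delta^2\ne g^2$ and $n>z+1$, these values alternate in sign. There is therefore a noninteger eigenvalue $\nu_*$, with eigenfunction $u_*$.

Now restrict $u_*(1-a)J_{b-m}(z)$ to $a\le b$. It solves $\mathcal Kf=(\nu_*+m)f$ up to terms involving the regions $b\le0$ and $b\le a$. Its weight in those regions vanishes as the integer $m\to\infty$. Thus $\mathcal K$ has spectrum within $o(1)$ of $\nu_*+m$.

The bands, in contrast, approach the integers. A normalized eigenvector of Eq. (S13), with real $k$ and energy $\epsilon>1$, satisfies $|\psi(1)|\le z/(\epsilon-1)$. Extend it by zero to all integers $n$. It becomes an approximate eigenvector of the full-line Wannier-Stark operator, whose spectrum is $\mathbb Z$. Hence

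$${\rm dist}(\epsilon,\mathbb Z)\le\frac{z^2}{\epsilon-1}\qquad(\epsilon\in\Sigma,\ \epsilon>1).$$

For every large $m$, the spectrum near $\nu_*+m$ is therefore outside $\Sigma$ and consists of eigenvalues. This proves (ii) and completes the proof of Theorem 3. ∎
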